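\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\pf}{Pf}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}

\begin{document}

\title{Rényi free energy and the bond dimension of variational thermal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Minimizing the Rényi free energy over uniform matrix-product purifications has been proposed as a way to compute thermal properties.
We prove that the minimum converges to the Gibbs free energy as a power of the bond dimension $D$, for every translation-invariant spin chain with finite-range interactions and at every nonzero temperature.
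Local observables of the minimizers converge as a power of $D$ to their thermal values at the same temperature.
The free-energy exponent is at least $2$ for commuting interactions, and our bound tends to $2$ at high temperature.
We also prove that no exponent is valid for all chains: for $k$ decoupled transverse-field Ising chains, the optimal exponent at every integer Rényi order $\alpha\ge2$ is of order $1/k$.
The obstruction is that a state of low Rényi free energy must approximate real-time evolution up to a time logarithmic in the inverse error.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A system with Hamiltonian $H$, in equilibrium at inverse temperature $\beta$, is described by the Gibbs state $\omega=e^{-\beta H}/Z$.
This state minimizes the free energy $\tr(H\rho)-S(\rho)/\beta$, but the von Neumann entropy $S$ of a tensor network is generally inaccessible.
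Giudice, Çakan, Cirac and Bañuls~\cite{giudice} proposed to minimize instead
\begin{equation}
  F_\alpha(\rho)=\tr(H\rho)-\frac1\beta S_\alpha(\rho),\qquad
  S_\alpha(\rho)=\frac{\log\tr\rho^\alpha}{1-\alpha},
\end{equation}
which can be contracted efficiently for $\alpha=2$.
Assuming a Gaussian density of states, they argued that the unconstrained minimizer is locally thermal.
They then minimized $F_2$ over uniform matrix product states (MPSs) with ancillas, and observed numerically that the results approach the thermal ones as the bond dimension $D$ grows.
Reference~\cite{lu} extended the method to variational Monte Carlo and to two dimensions.
Neither work bounds the error at finite $D$.
For classical processes without a restriction on memory, the maximal Rényi rate at $\alpha>1$ is known to agree with the maximal Shannon rate~\cite{bunte}.

Gibbs states themselves have efficient tensor network descriptions~\cite{hastings,molnar,kaa,alhambra,bakshi}.
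In one dimension, a bond dimension subpolynomial in the inverse error already reproduces their local properties~\cite{huang}.
These results do not control the Rényi method.
The entropies $S_2(\omega)$ and $S(\omega)$ differ extensively, so the Gibbs state has an extensive excess of $F_2$.
A good trial state must be locally thermal and also have an almost flat spectrum, and the second property is not stable under approximation in trace norm.

In this paper, we show that the Rényi method converges polynomially in $D$ for every chain, with no assumption on the density of states.
We also show that the convergence cannot in general be faster than polynomial, and that the exponent can be arbitrarily small.
For Ising ladders the two bounds determine the exponent up to a constant factor.

Section~\ref{sec:theory} states the results and an interpolation inequality on which both rest.
The trial states are constructed in Sec.~\ref{sec:upper}, and the lower bound is proved in Sec.~\ref{sec:lower}.
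Section~\ref{sec:outlook} lists what remains open, and the appendices contain the longer estimates.

\section{Theoretical framework}
\label{sec:theory}

\subsection{Uniform purifications and main results}

We consider $H_N=\sum_{j=1}^{N-1}h_{j,j+1}$ on sites of dimension $d$, with a fixed Hermitian term $h$ of norm $J>0$.
Any finite range reduces to this case by grouping sites.
Let $\sigma$ be the infinite-volume Gibbs state at $\beta>0$, with $n$-site marginals $\sigma_n$.
Its energy, entropy and free energy per site are $e$, $s$ and $f=e-s/\beta$.
We use two standard results for chains~\cite{araki,bluhm}.
\begin{itemize}
\item[(A1)] For every local observable $O$ with translates $O_j$, the pressure
$\Lambda(\beta,\theta)=\lim_N N^{-1}\log\tr\exp(-\beta H_N+\theta\sum_jO_j)$
is real analytic, and $\partial_\theta\Lambda(\beta,0)=\sigma(O)$.
We write $\Lambda(\beta)=\Lambda(\beta,0)=s-\beta e$.
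\item[(A2)] Removing one bond changes $e^{-\beta H_N}$ by at most a constant factor in the operator order, uniformly in $N$ and locally uniformly in $\beta$.
In particular $C^{-1}e^{-\beta H_n}/Z_n\le\sigma_n\le Ce^{-\beta H_n}/Z_n$.
\end{itemize}
Subadditivity also gives $|\log Z_n-n\Lambda(\beta)|\le\beta J$.
Throughout, $c$ and $C$ denote positive constants that do not depend on $D$, $N$ or the parameter $W$ introduced below.

A \emph{uniform purification} of bond dimension $D$ consists of an isometry from a memory $\mathbb C^D$ to a site, an ancilla and the memory, together with a stationary memory state $\varrho$~\cite{fnw}.
This is the isometric gauge of Ref.~\cite{giudice}.
Tracing out the ancilla gives a channel $\Phi$ from the memory to a site and the memory, and the state of $N$ sites is $\rho_N=\tr_{\rm mem}\Phi^N(\varrho)$.
Every such channel arises from an ancilla of dimension at most $dD^2$.
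We define the cost and the variational error by
\begin{equation}
  f_\alpha(\rho)=\liminf_{N\to\infty}\frac{F_\alpha(\rho_N)}{N},\qquad
  \varepsilon_\alpha(D)=\inf_\rho f_\alpha(\rho)-f,
\end{equation}
where the infimum is over bond dimension at most $D$.
The ancilla dimension is free unless stated otherwise.
We allow $\alpha=\infty$, with $S_\infty(\rho)=-\log\|\rho\|$.
Since $S_\alpha$ decreases with $\alpha$, we have $0\le\varepsilon_1\le\varepsilon_\alpha\le\varepsilon_\infty$ for $\alpha\ge1$.

We call $\xi\ge0$ a \emph{Markov length} if the conditional mutual information of the Gibbs state obeys
\begin{equation}
  I(A:C|B)\le C_\xi\,e^{-|B|/\xi}
  \label{eq:markov}
\end{equation}
for all consecutive finite intervals $A,B,C$ with $|B|\ge1$, uniformly over a neighborhood of $\beta$.
The value $\xi=0$ means that the left side vanishes.
Exponential decay at all temperatures is known~\cite{kuwahara,yang,globalmarkov}.
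Appendix~\ref{app:markov} shows that one may always take
\begin{equation}
  \xi=\frac{1}{\log[1+1/(4\beta J)]},
  \label{eq:xi}
\end{equation}
and $\xi=0$ when the terms $h_{j,j+1}$ commute.

\begin{theorem}\label{th:upper}
Let $\xi$ be a Markov length. For all $\alpha\in[1,\infty]$ and $D\ge2$,
\begin{equation}
  \varepsilon_\alpha(D)\le C\,D^{-\gamma}(\log D)^7,\qquad
  \gamma=\frac{2}{1+10\,\xi\log d}.
  \label{eq:upper}
\end{equation}
If the ancilla dimension is fixed to $d$, as in Ref.~\cite{giudice}, the bound holds with $\gamma=2/(3+20\,\xi\log d)$.
\end{theorem}

With a free ancilla, this gives $\gamma=2$ for all commuting chains, whether or not their energies are commensurate.
For general chains it gives $\gamma\to2$ as $\beta\to0$.

For the converse, consider a ladder of $k$ decoupled copies of the Ising chain
\begin{equation}
  H_N=-\sum_{j=1}^{N-1}\left(X_jX_{j+1}+h_zZ_j\right),\qquad h_z\ne0,
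  \label{eq:ising}
\end{equation}
where $X_j,Y_j,Z_j$ are Pauli matrices. Each rung is one site, of dimension $d=2^k$.

\begin{theorem}\label{th:lower}
There are $c,C>0$, depending only on $\beta$ and $h_z$, such that for all $k,D\ge1$ and $\alpha\in[2,\infty]$ the ladder satisfies
\begin{equation}
  \varepsilon_\alpha(D)\ge c\,D^{-C/k}.
  \label{eq:lower}
\end{equation}
\end{theorem}

The conditional mutual information is additive over the legs, so a Markov length of one leg is also a Markov length of the ladder.
For $\alpha\ge2$, the two theorems therefore give
\begin{equation}
  \frac ck\le\liminf_{D\to\infty}\frac{-\log\varepsilon_\alpha(D)}{\log D}
  \le\limsup_{D\to\infty}\frac{-\log\varepsilon_\alpha(D)}{\log D}\le\frac Ck,
\end{equation}
with $c,C$ independent of $k$, for either choice of ancilla dimension.
At $h_z=0$ the terms commute, and with a free ancilla the exponent is at least $2$ for every $k$.

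\subsection{Convergence of local observables}

Suppose that $f_\alpha(\rho)\le f+\varepsilon$ for some $\alpha\ge1$. Then also $f_1(\rho)\le f+\varepsilon$.
The Gibbs variational principle and (A1) give, for $|\theta|\le1$,
\begin{equation}
  \Lambda(\beta)-\beta\varepsilon+\theta\rho(O)\le\Lambda(\beta,\theta)\le\Lambda(\beta)+\theta\sigma(O)+C_O\theta^2 .
\end{equation}
Taking $\theta=\pm\min(1,\sqrt\varepsilon)$ yields $|\rho(O)-\sigma(O)|\le C_O'\sqrt\varepsilon$.
Hence every state whose cost is within $D^{-\gamma}$ of the optimum at bond dimension $D$ satisfies
\begin{equation}
  |\rho(O)-\sigma(O)|\le C_O''\,D^{-\gamma/2}(\log D)^{7/2}.
\end{equation}
The parameter $\beta$ in the cost function is thus the physical inverse temperature, as observed in Ref.~\cite{giudice}.

\subsection{An interpolation inequality}

Let $w(t)=\frac\pi2\sech^2(\pi t)$, which is a probability density.
If $F$ is entire and bounded on $0\le\real z\le\frac12$, with $F(0)=1$ and $|F(it)|\le1$ for real $t$, then
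\begin{equation}
  \real F'(0)\le\int w(t)\log|F(\tfrac12+it)|^2\,\dd t .
  \label{eq:strip}
\end{equation}
This is the boundary limit of Hirschman's three-line theorem~\cite{hirschman}, as used for recovery maps in Refs.~\cite{junge,sutter}.
We need two consequences, in which $\|\cdot\|_2$ is the Hilbert--Schmidt norm.
The first is a variant of the recovery bounds in those works.

\begin{lemma}\label{lem:petz}
For a full-rank state $\sigma_{ABC}$ and $z=\frac12+it$,
\begin{equation}
  \int w(t)\,\big\|\sigma_{BC}^z\sigma_B^{-z}\sigma_{AB}^z-\sigma_{ABC}^z\big\|_2^2\,\dd t\le I(A:C|B).
\end{equation}
\end{lemma}
\begin{proof}
Let $G(z)=\tr[\sigma_{ABC}^{1-z}\sigma_{BC}^z\sigma_B^{-z}\sigma_{AB}^z]$.
Then $G(0)=1$, $|G(it)|\le1$ and $G'(0)=-I(A:C|B)$.
For $\real z=\frac12$ both operators in the lemma have unit norm, so their squared distance is $2-2\real G(z)$.
Apply Eq.~\eqref{eq:strip} to $F=e^{G-1}$.
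\end{proof}

\begin{lemma}\label{lem:tfd}
For any state $\rho$ of a finite system with Gibbs state $\omega=e^{-\beta H}/Z$,
\begin{equation}
  \beta F_2(\rho)+\log Z\ge-\int w(t)\log\frac{|\tr(\rho\,\omega^{1/2+it})|^2}{\tr\rho^2}\,\dd t .
  \label{eq:tfd}
\end{equation}
\end{lemma}
\begin{proof}
Apply Eq.~\eqref{eq:strip} to $F(z)=\tr(\rho\,\omega^z)$, for which $F'(0)=-\beta\tr(H\rho)-\log Z$.
\end{proof}

The ratio in Eq.~\eqref{eq:tfd} is the fidelity between two unit vectors in operator space: $\rho/\|\rho\|_2$ and a thermofield double evolved for a real time $\beta t$.
Since $w$ decays only exponentially, an excess $\varepsilon$ per site constrains this fidelity up to $t\sim\log(1/\varepsilon)$.

\section{Variational states with polynomial error}
\label{sec:upper}

We generate the chain site by site with Petz maps, while a counter in the memory records the entropy produced in excess of $s$ per site.
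Confining the counter flattens the spectrum.
The classical model for this is a code with bounded running digital sum~\cite{chien}.
In the quantum case the counter must be coherent, like the weights used in quantum thermodynamics~\cite{aberg}, and its momentum is the parameter $t$ of Lemma~\ref{lem:petz}.
To avoid storing the position along the chain, we cut the chain into blocks of random length.

If $s=\log d$, the maximally mixed state is optimal at $D=1$. We therefore assume $s<\log d$.
For a large integer $W$ we set
\begin{equation}
  \ell=\max(1,\lceil10\xi\log W\rceil),\quad
  p=c_0W^{-2},\quad q=W^{-3},\quad R=C_RW\log W,
\end{equation}
where the constants $c_0$ and $C_R$ are fixed in Appendix~\ref{app:fluct}.

\subsection{An entropy counter}
\label{sec:counter}

The counter is a particle with position $x\in\kappa\mathbb Z$, where $\kappa=2\pi/\Omega$ and $\Omega=15\log W$.
Its momentum $t$ lies in $[-\Omega/2,\Omega/2]$, and we write $\hat\psi(t)=\sum_x\psi(x)e^{-itx}$.
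For real $u$, let $\varphi_u(x)\propto e^{-(x-u)^2/2}$ be a normalized wave packet.
Appendix~\ref{app:counter} constructs approximate translations $T_u$, which multiply $\hat\psi$ by a function $\tau_u(t)$ and satisfy
\begin{equation}
  \|T_u\|\le1,\qquad \|e^{x/2}T_ue^{-x/2}\|\le e^{u/2},\qquad
  |\tau_u(t)-e^{-iut}|\le3W^{-5}\cosh t .
  \label{eq:shift}
\end{equation}

We steer the counter by changing the temperature slightly. The function
\begin{equation}
  g(b)=\Lambda(\beta+b)-\Lambda(\beta)-b\Lambda'(\beta)
\end{equation}
is convex and analytic.
It is not identically zero, since otherwise $s=\Lambda(0)=\log d$.
Hence $g(b)$ is asymptotic to a positive multiple of an even power of $b$ as $b\to0$.
Choose $b_-<0<b_+$ with $g(b_\pm)=W^{-2}$.
Then $|b_+|$ and $|b_-|$ are comparable, tend to zero and are at least $c/W$, and $g(2b_\pm)\le C_1W^{-2}$.

For a \emph{mode} $m=\pm$, let $\sigma^m$, $e_m$ and $s_m$ refer to the inverse temperature $\beta_m=\beta+b_m$.
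We have $e_m=e-g'(b_m)$ and $s_m=s+g(b_m)-\beta_mg'(b_m)$, so convexity gives
\begin{equation}
  \beta(e_m-e)-(s_m-s)=b_mg'(b_m)-g(b_m)\le C_1W^{-2}.
  \label{eq:tangent}
\end{equation}

For $0\le a\le\ell$, take spectral decompositions $\sigma^m_{a+1}=\sum_\lambda\lambda P_\lambda$ and $\sigma^m_a=\sum_\mu\mu Q_\mu$, with $\sigma_0^m=1$.
The second acts on the first $a$ of the $a+1$ sites. Define
\begin{equation}
  K_{a,m}=\Big(\sum_\lambda\lambda^{1/2}P_\lambda\otimes T_{-\log\lambda-s}\Big)
          \Big(\sum_\mu\mu^{-1/2}Q_\mu\otimes T_{\log\mu}\Big).
\end{equation}
The first two bounds in Eq.~\eqref{eq:shift}, together with $\tr_{\rm last}\sigma^m_{a+1}=\sigma^m_a$, give
\begin{equation}
  \tr_{\rm last}K_{a,m}^\dagger K_{a,m}\le\id,\qquad
  \|e^{x/2}K_{a,m}e^{-x/2}\|^2\le e^{-s}.
  \label{eq:K}
\end{equation}
By the first inequality, the map $Y\mapsto K_{a,m}(Y\otimes\id_{\rm last})K_{a,m}^\dagger$, which appends a site, does not increase the trace.
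The second inequality will bound the largest eigenvalue of the output.

\subsection{The channel}

The \emph{working memory} contains a queue of $\ell$ sites, a classical age $a\in\{0,\dots,\ell\}$, a classical mode $m$, and the counter restricted to $|x|\le R$.
Let $\Pi$ be the projector onto this range.
A completely positive, trace-nonincreasing map $\Phi_1$ performs three operations.
\begin{enumerate}
\item Append a site by applying $\Pi K_{a,m}$ to it, the $a$ newest sites of the queue and the counter. Replace $a$ by $\min(a+1,\ell)$.
\item With probability $p$, end the block: measure the counter, obtaining a reading $y$, and prepare it in $\Pi\varphi_y$. Set $a=0$, and set $m=+$ if $y\ge0$ and $m=-$ otherwise.
\item Emit the oldest site of the queue.
\end{enumerate}
The start state $\varsigma$ has a maximally mixed queue, $a=0$, $m=+$, and a counter proportional to $\Pi\varphi_0$.

To obtain a channel $\Phi$, we add classical \emph{recovery states} $|1\rangle,\dots,|R'\rangle$ to the memory as a direct summand.
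On the working memory, $\Phi$ applies $(1-q)\Phi_1$.
With the remaining probability it emits $\id/d$ and replaces the memory by $|1\rangle$.
From a recovery state $|r\rangle$ it emits $\id/d$ and moves to $|r+1\rangle$, or to $\varsigma$ if $r=R'$.
We will choose $R'=O(R)$, so that
\begin{equation}
  D=2(\ell+1)d^\ell\,(2\lfloor R/\kappa\rfloor+1)+R'\le C\,W^{1+10\xi\log d}(\log W)^3 .
  \label{eq:D}
\end{equation}
Let $\Theta_j=\Phi_1^j(\varsigma)$, an operator on $j$ emitted sites and the memory. A stationary state is
\begin{equation}
  \varrho=\pi_0\Big[\sum_{j\ge0}(1-q)^j\tr_{\rm sites}\Theta_j+\sum_{r=1}^{R'}\proj r\Big],
  \label{eq:stationary}
\end{equation}
where $\pi_0$ normalizes.
Indeed, the weight that leaves the first sum in one step telescopes to one.
We call the resulting uniform purification $\rho$.

\subsection{The entropy}

Let $\zeta=C_2p\Omega=O(W^{-2}\log W)$, and define on the working memory
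\begin{equation}
  G_0=\Big(\proj\ell+\zeta\sum_{a<\ell}\proj a\Big)\otimes\id_{\rm mode}\otimes\id_{\rm queue}\otimes\Pi e^{-x}.
\end{equation}
By Eq.~\eqref{eq:K}, operation 1 maps $G_0$ to at most $e^{-s}$ times an operator of the same form on $\ell+1$ sites.
Its age weights are $0$ at $a=0$, $\zeta$ for $0<a<\ell$, and $1+\zeta$ at $a=\ell$.

For the branch in which the block ends, we use
\begin{equation}
  \sum_{y\in\kappa\mathbb Z}e^{-y}\proj{\varphi_y}\le C\Omega\,e^{-x}.
\end{equation}
This holds because convolution with $e^{x/2}\varphi_0(x)$ has norm at most $\sum_xe^{x/2}\varphi_0(x)\le C\kappa^{-1/2}$.
The discarded age and mode contribute a factor $2(1+\ell\zeta)\le4$.
For a suitable $C_2$, this branch is therefore bounded by $e^{-s}$ times the $a=0$ part of $\id\otimes G_0$.
Altogether $\Phi_1(G_0)\le e^{-s}(1+\zeta)\,\id\otimes G_0$.

Now put $\nu=e^s/d<1$ and $G=G_0+(\tr G_0)\sum_r\nu^r\proj r$.
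The weight arriving at $|r\rangle$ is at most $\nu^{r-1}(\tr G_0)\,\id/d=e^{-s}\nu^r(\tr G_0)\,\id$.
Choose the least $R'\ge1$ with $\nu^{R'+1}\tr G_0\le\zeta^2e^{-R}$, which is $O(R)$.
Since $G_0\ge\zeta e^{-R}\id$, the weight returning to $\varsigma$ is at most $e^{-s}\zeta\,\id\otimes G_0$. Hence
\begin{equation}
  \Phi(G)\le e^{-s}(1+2\zeta)\,\id\otimes G .
\end{equation}
As $G$ is strictly positive, iteration gives $\|\Phi^N(\id)\|\le C_W[e^{-s}(1+2\zeta)]^N$, with $C_W$ independent of $N$. Thus
\begin{equation}
  \liminf_{N\to\infty}\frac{S_\infty(\rho_N)}{N}\ge s-2\zeta .
  \label{eq:entropy}
\end{equation}

Reference~\cite{giudice} evaluates the purity per site as the leading eigenvalue $\eta$ of a four-layer transfer matrix.
Both theorems also hold for that convention.
The entries of the $N$th power of this matrix are traces of products of two operators of the form $\langle b|\Phi^N(|a\rangle\langle a'|)|b'\rangle$.
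Each has trace norm at most one and operator norm at most $\|\Phi^N(\id)\|$, so our bounds on $\|\Phi^N(\id)\|$ also bound $\eta$ from above.
Conversely, $\tr\rho_N^2$ is a fixed linear combination of these entries, so $\limsup_N(\tr\rho_N^2)^{1/N}\le\eta$.

\subsection{The energy}

We compare $\Theta_j$ with the state $\Theta_j^{\rm id}$ of an \emph{ideal process}.
This has an unbounded counter, initially in $\varphi_0$, and the same queue and rule for ending blocks.
In a block that started with reading $y$ and mode $m$, the first $n$ sites and the counter are by definition in the state $\Psi_n\Psi_n^\dagger$, where
\begin{equation}
  \Psi_n=\sum_\lambda\lambda^{1/2}P_\lambda\otimes|\varphi_{y+u_\lambda}\rangle,\qquad
  \sigma_n^m=\sum_\lambda\lambda P_\lambda,\qquad u_\lambda=-\log\lambda-ns .
  \label{eq:ideal}
\end{equation}
The marginal on these sites is exactly $\sigma_n^m$.
Let $x_j$ be the outcome of measuring the counter after the $j$th site has been appended.
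Appendices~\ref{app:counter} and~\ref{app:fluct} prove, respectively,
\begin{gather}
  \|K_{\min(n,\ell),m}(\Psi_n\otimes\id)-\Psi_{n+1}\|_2\le CW^{-5},
  \label{eq:step}\\
  \Pr(|x_j|>R/2)\le jW^{-16},\qquad \E|x_j|\le CW\log(jW).
  \label{eq:tails}
\end{gather}

We regard $\Phi_1$ as a map on the unbounded counter, given by the same formulas.
For purifications of norm at most one, the trace distance of the states is at most twice the distance of the purifications.
Equation~\eqref{eq:step} controls the error in appending a site.
Equation~\eqref{eq:tails} and the Gaussian tail of $\varphi_y$ control the two projections $\Pi$.
Therefore $\|\Phi_1(\Theta^{\rm id}_{j-1})-\Theta_j^{\rm id}\|_1\le C(W^{-5}+jW^{-8})$.
Since $\Phi_1$ contracts the trace norm, these errors add, and
\begin{equation}
  q\sum_{j\ge0}(1-q)^j\|\Theta_j-\Theta_j^{\rm id}\|_1\le C\big(q^{-1}W^{-5}+q^{-2}W^{-8}\big)\le CW^{-2}.
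  \label{eq:average}
\end{equation}

Write $\delta=W^{-2}\log W$.
Equations~\eqref{eq:stationary} and~\eqref{eq:average}, with $qR'=O(\delta)$, give $\pi_0=q[1+O(\delta)]$.
The two-site state $\rho_2$ dominates the marginal of $\pi_0\sum_j(1-q)^{j+2}\Theta_{j+2}$ on the last two emitted sites, and this marginal has trace $1-O(\delta)$.
Up to $O(\delta)$, we may therefore evaluate the energy in the ideal process.

Let $m(i)$ be the mode in which the $i$th site is appended.
The bond $(i,i+1)$ has mean energy $\E\,e_{m(i)}+O(p)$, because a block ends there with probability $p$.
The delay of $\ell$ steps in the queue changes the geometric average by $O(q\ell)$. Thus
\begin{equation}
  \tr(h\rho_2)=q\sum_{i\ge1}(1-q)^{i-1}\,\E\,e_{m(i)}+O(\delta).
  \label{eq:energy1}
\end{equation}

A block of $n$ sites moves the counter on average by $S(\sigma_n^m)-ns+O(1)$.
By subadditivity of the entropy, this is at least $n(s_m-s)-C$.
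The first $j$ steps contain at most $1+pj$ blocks on average, so
\begin{equation}
  \sum_{i\le j}\E\,(s_{m(i)}-s)\le\E\,x_j+C(1+pj).
\end{equation}
Summing by parts and using Eq.~\eqref{eq:tails}, we find
\begin{equation}
  q\sum_{i\ge1}(1-q)^{i-1}\E\,(s_{m(i)}-s)
  =q^2\sum_{j\ge1}(1-q)^{j-1}\sum_{i\le j}\E\,(s_{m(i)}-s)
  \le C(qW\log W+p)\le C\delta .
\end{equation}
With Eqs.~\eqref{eq:tangent} and~\eqref{eq:energy1}, this gives $\tr(h\rho_2)\le e+C\delta$.

Together with Eq.~\eqref{eq:entropy}, we have shown $f_\infty(\rho)\le f+CW^{-2}\log W$.
Taking the largest $W$ allowed by Eq.~\eqref{eq:D} proves Eq.~\eqref{eq:upper}; small $D$ is covered by enlarging $C$.
The statement for ancillas of dimension $d$ is proved in Appendix~\ref{app:ancilla}.

\section{Lower bound for Ising ladders}
\label{sec:lower}

The state $\rho_N$ has operator Schmidt rank at most $\chi=D^2$ across every cut.
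By Lemma~\ref{lem:tfd}, it suffices to bound the overlap of such an operator with $\omega^{1/2+it}$.
Linear growth of entanglement in time is well known~\cite{calabrese,schuch,hartman}.
Here we need an overlap that is exponentially small in $N$, and we obtain it by testing many cuts at once.

On each leg, introduce the Majorana operators $\gamma_{2j-1}=(\prod_{i<j}Z_i)X_j$ and $\gamma_{2j}=(\prod_{i<j}Z_i)Y_j$, and write $\gamma(u)=\sum_au_a\gamma_a$.
Equation~\eqref{eq:ising} becomes $H_N=\frac14\sum_{ab}\mathsf h_{ab}\gamma_a\gamma_b$.
The matrix $\mathsf h$ is imaginary, antisymmetric and tridiagonal, and its entries above the diagonal alternate between $2ih_z$ and $2i$.
For the Gibbs state of one leg and $z=\frac12+it$, the relation $[H_N,\gamma(u)]=\gamma(\mathsf hu)$ gives
\begin{equation}
  \tr[\omega\,\gamma(u)\gamma(v)]=u^T\big[\id+\tanh(\beta\mathsf h/2)\big]v,\qquad
  \tr[\omega^{1-z}\gamma(u)\,\omega^z\gamma(v)]=u^T\mathcal Kv,
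  \label{eq:twopoint}
\end{equation}
where $\mathcal K=e^{-i\beta t\mathsf h}\sech(\beta\mathsf h/2)$ is a real contraction.

Appendix~\ref{app:fermions} shows that there are constants $c_*\in(0,1]$ and $C_*\ge1$ with the following property.
Let $t\ge1$ and $n=2\lceil C_*t\rceil$.
Take a window of $n$ sites whose distance from the ends exceeds a constant depending on $t$, and cut it in the middle.
Then there are real orthonormal vectors $u_1,\dots,u_n$ supported in its left half, and $v_1,\dots,v_n$ supported in its right half, such that
\begin{equation}
  \sum_{a=1}^nu_a^T\mathcal Kv_a\ge c_*n .
  \label{eq:spread}
\end{equation}

Choose $M=N/n-O_t(1)$ disjoint windows of this kind.
For each window, leg and index $a$, define the superoperator $V_a(Y)=\gamma(u_a)Y\gamma(v_a)$.
These are commuting Hermitian involutions on operator space.
Set $\tau=c_*/6$, and let $\mathcal A=\prod(1+\tau V_a)$, the product running over all $Mkn$ of them.
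For $\Psi=\omega^{1/2+it}$ and any $Y$ with $\|Y\|_2=1$, the Cauchy--Schwarz inequality gives
\begin{equation}
  |\langle Y,\Psi\rangle|^2\le\langle Y,\mathcal AY\rangle\,\langle\Psi,\mathcal A^{-1}\Psi\rangle,
  \qquad \mathcal A^{-1}=(1-\tau^2)^{-Mkn}\prod(1-\tau V_a).
  \label{eq:cs}
\end{equation}
The two factors are bounded in Appendix~\ref{app:fermions}.
If $Y$ has operator Schmidt rank at most $\chi$ across every cut, then
\begin{align}
  \langle Y,\mathcal AY\rangle&\le\big[\chi\,2^{k/2}(1+\tau^2)^{kn/2}\big]^M,
  \label{eq:rank}\\
  \Big\langle\Psi,\prod(1-\tau V_a)\Psi\Big\rangle&\le\exp\big[-Mkn(c_*\tau-\tau^2)\big].
  \label{eq:wick}
\end{align}
Since $\frac12\log(1+\tau^2)-\log(1-\tau^2)\le2\tau^2$ and $c_*\tau-3\tau^2=c_*^2/12$, the choice $Y=\rho_N/\|\rho_N\|_2$ yields
\begin{equation}
  \liminf_{N\to\infty}\Big(-\frac1N\log|\langle Y,\Psi\rangle|^2\Big)\ge\frac{kc_*^2}{12}-\frac{2\log D+k}{n}.
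\end{equation}
The right side is at least $kc_*^2/24$ for all $t\ge T=C(1+k^{-1}\log D)$.

The quantity $-\log|\langle Y,\Psi\rangle|^2$ is nonnegative for every $t$.
Lemma~\ref{lem:tfd} and Fatou's lemma therefore give
\begin{equation}
  \beta\,[f_2(\rho)-f]\ge\frac{kc_*^2}{24}\int_T^\infty w(t)\,\dd t
  =\frac{kc_*^2}{24}\,\frac{1}{e^{2\pi T}+1}\ge c\,D^{-2\pi C/k}.
\end{equation}
As $\varepsilon_\alpha\ge\varepsilon_2$ for $\alpha\ge2$, this proves Theorem~\ref{th:lower}.

\section{Outlook}
\label{sec:outlook}

We have shown that minimizing the Rényi free energy over uniform purifications gives the thermal state of any chain, with an error that is polynomially small in the bond dimension.
For the Ising chain in a transverse field, no faster law holds for the free energy, and on ladders the exponent decreases in inverse proportion to the width.
This separates the Rényi problem from direct local approximation of the Gibbs state, which needs only a subpolynomial bond dimension~\cite{huang}.

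Some questions remain open.
Our results concern global minima and states of nearly minimal cost; they do not show that a particular optimizer finds them.
Theorem~\ref{th:lower} bounds the cost function, and individual observables may converge faster.
The numerical constants in $\gamma$ are not optimized.
Lemma~\ref{lem:tfd} suggests that the exact exponent is related to the rate of entanglement growth of the thermofield double, but we have not proved such a formula.

\appendix

\section{Calculation of the Markov length}
\label{app:markov}

We include this argument to obtain the explicit value in Eq.~\eqref{eq:xi}.
The reduction to a loss of relative entropy between a Gibbs state and a decoupled one is also the strategy of Ref.~\cite{yang}.

By data processing in $A$ and $C$ and the thermodynamic limit, it suffices to treat a finite chain $ABC$.
Let $\omega$ be its Gibbs state at $\beta'\in[0.9\beta,1.1\beta]$, and let $B=\{1,\dots,\ell\}$.
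Write $h_j=h_{j,j+1}$, and let $\tilde\omega=\tilde\omega_A\otimes\tilde\omega_{BC}$ be the Gibbs state of $H_0=H-h_0$.
Expanding the relative entropies $\mathcal D$ gives
\begin{equation}
  \mathcal D(\omega\|\tilde\omega)-\mathcal D(\omega_{AB}\|\tilde\omega_{AB})
  =I(A:C|B)+\mathcal D(\omega_{BC}\|\tilde\omega_{BC})-\mathcal D(\omega_B\|\tilde\omega_B)\ge I(A:C|B).
\end{equation}
Kosaki's formula~\cite{kosaki} states that
\begin{equation}
  \mathcal D(\omega\|\tilde\omega)=\int_0^\infty\Big(\frac1{1+\lambda}-m_\lambda\Big)\frac{\dd\lambda}{\lambda},\qquad
  m_\lambda=\min_Y\Big\{\tr[\omega(\id-Y)^\dagger(\id-Y)]+\frac1\lambda\tr[\tilde\omega YY^\dagger]\Big\}.
\end{equation}
Restricting $Y$ to act on $AB$ defines $m_\lambda^{AB}$ and gives the relative entropy of the marginals.

Let $|i\rangle$ and $|j\rangle$ be eigenvectors of $\omega$ and $\tilde\omega$, with eigenvalues $p_i$ and $q_j$.
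The minimizer has entries $\langle j|Y_\lambda|i\rangle=\langle j|i\rangle\,\lambda/(\lambda+q_j/p_i)$.
Using $\int_0^\infty\sin(ut)/\sinh(\pi t)\,\dd t=\frac12\tanh(u/2)$, we can write it as
\begin{equation}
  Y_\lambda=\frac12+\int_0^\infty\frac{\lambda^{it}U_{-t}-\lambda^{-it}U_t}{2i\sinh\pi t}\,\dd t,
  \qquad U_t=\tilde\omega^{it}\omega^{-it}.
\end{equation}
Up to a phase, $U_t=e^{-i\beta'tH_0}e^{i\beta'tH}$.
Define $U_t'$ with the same phase, but with $h_\ell$ removed from both Hamiltonians. It acts only on $AB$.

The Lieb--Robinson iteration~\cite{lr} gives $\|[h_\ell,e^{-irH_0}h_0e^{irH_0}]\|\le2J^2\sum_{n\ge\ell-1}(4J|r|)^n/n!$.
Two applications of Duhamel's formula then give
\begin{equation}
  \|U_t-U_t'\|\le\min\Big\{2,\ \frac18\sum_{n>\ell}\frac{(4J\beta'|t|)^n}{n!}\Big\}\le2\min(1,y)^\ell,
  \qquad y=\frac{4\mathrm eJ\beta'|t|}{\ell},
\end{equation}
where $\mathrm e$ is Euler's number.
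With $a=1/(4\beta J)$ we have $\min(1,y)\le e^{ay}/(1+a)$, so
$\min(1,y)^\ell\le y\,(1+a)^{1-\ell}e^{1.1\mathrm e|t|}$.
Since $1.1\,\mathrm e<\pi$, the operator $Y_\lambda$ lies within $\epsilon=C(1+a)^{-\ell}$ of an operator on $AB$, uniformly in $\lambda$.

The functional defining $m_\lambda$ is quadratic, so $m_\lambda^{AB}-m_\lambda\le(1+1/\lambda)\epsilon^2$.
The choices $Y=0$ and $Y=\id$ give $m_\lambda^{AB}\le\min(1,1/\lambda)$.
Moreover, $1-m_\lambda\le\lambda\tr(\omega^2\tilde\omega^{-1})\le C\lambda$ by (A2).
For $\epsilon<1$, splitting the integral at $\lambda=\epsilon$ and $\lambda=1/\epsilon$ gives
\begin{equation}
  I(A:C|B)\le\int_0^\infty\min\big\{C\lambda,\,(1+1/\lambda)\epsilon^2,\,1/\lambda\big\}\frac{\dd\lambda}{\lambda}\le C\epsilon .
\end{equation}
For $\epsilon\ge1$ the same conclusion follows from the first and third bounds.
This proves Eq.~\eqref{eq:xi}.
For commuting terms $U_t=U_t'$, so $I(A:C|B)=0$.

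\section{Technical details on the counter}
\label{app:counter}

Put $\vartheta=W^{-5}=e^{-\Omega/3}$ and define the $\Omega$-periodic function
\begin{equation}
  \tau_u(t)=\frac1{1+\vartheta}\sum_{n\in\mathbb Z}\exp\big[-\vartheta\cosh(t+n\Omega)-iu(t+n\Omega)\big].
\end{equation}
It is analytic for $|\imag t|<\pi/2$.
Suppose $|\real t|\le\Omega/2$ and $|\imag t|\le1/2$.
Then $\real\cosh(t+n\Omega)\ge\cos(\frac12)\cosh(\real t+n\Omega)$, and $\vartheta\cosh(\Omega/2)\ge W^{5/2}/2$.
For large $W$, the term $n=0$ therefore has modulus at most $e^{u\imag t}$, and the moduli of the other terms sum to at most $\vartheta e^{u\imag t}$.
Hence $|\tau_u(t)|\le e^{u\imag t}$.
The operator $e^{x/2}T_ue^{-x/2}$ has multiplier $\tau_u(t+i/2)$, so the first two bounds in Eq.~\eqref{eq:shift} follow.
For real $t$ in this range, $|\tau_u(t)-e^{-iut}|\le\vartheta\cosh t+2\vartheta$, which gives the third.

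By Poisson summation, $\hat\varphi_u(t)$ is proportional to $\sum_ne^{-(t+n\Omega)^2/2-iu(t+n\Omega)}$.
On $|t|\le\Omega/2$ the terms with $n\ne0$ sum to $O(e^{-\Omega^2/8})$, which is smaller than any power of $1/W$.
In the norm of $L^2(\dd t/\Omega)$ we therefore have, uniformly in $u$,
\begin{equation}
  \|\hat\varphi_u-e^{-iut}\hat\varphi_0\|\le\vartheta,\qquad
  |\hat\varphi_0(t)|^2/\Omega\le Ce^{-t^2},\qquad
  \sum_xe^{|x-u|}\varphi_u(x)^2\le C .
  \label{eq:packet}
\end{equation}
The last bound follows directly from the Gaussian form of $\varphi_u$.

To prove Eq.~\eqref{eq:step}, drop the label $m$ and put $z=\frac12+it$.
By Eq.~\eqref{eq:packet}, the Fourier transform of $\Psi_n$ is within $\vartheta$ of $e^{it(ns-y)}\hat\varphi_0(t)\,\sigma_n^z$.
Let $C$ be the new site, $B$ the preceding $a=\min(n,\ell)$ sites, and $A$ the rest of the block.
At momentum $t$,
\begin{equation}
  K_a(t)=\Big(\sum_\lambda\tau_{-\log\lambda-s}(t)P_\lambda\Big)\,\sigma_{BC}^{1/2}\sigma_B^{-1/2}\,\Big(\sum_\mu\tau_{\log\mu}(t)Q_\mu\Big).
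\end{equation}
The middle factor defines a Hilbert--Schmidt isometry $Y\mapsto\sigma_{BC}^{1/2}\sigma_B^{-1/2}(Y\otimes\id_C)$.
The outer factors are contractions within $3\vartheta\cosh t$ of the unitaries $e^{its}\sigma_{BC}^{it}$ and $\sigma_B^{-it}$.
The left side of Eq.~\eqref{eq:step} is thus at most
\begin{equation}
  2\vartheta+C\vartheta\Big(\int e^{-t^2}\cosh^2t\,\dd t\Big)^{1/2}
  +C\Big(\int e^{-t^2}\big\|\sigma_{BC}^z\sigma_B^{-z}\sigma_{AB}^z-\sigma_{ABC}^z\big\|_2^2\,\dd t\Big)^{1/2}.
\end{equation}
The last term vanishes if $n\le\ell$.
Otherwise we use $e^{-t^2}\le Cw(t)$, Lemma~\ref{lem:petz}, and $I(A:C|B)\le CW^{-10}$, which holds by the choice of $\ell$.

\section{Calculation of the fluctuations of the counter}
\label{app:fluct}

Let $\Delta_n$ be the displacement of the reading after $n$ steps of an ideal block in mode $m$.
By (A2), the ordered eigenvalues of $\sigma_n^m$ are within a constant factor of those of $e^{-\beta_mH_n}/Z_n(\beta_m)$.
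With Eq.~\eqref{eq:packet}, this gives for $|\theta|\le\frac12$
\begin{equation}
  \E\,e^{\theta\Delta_n}\le Ce^{-n\theta s}\tr(\sigma_n^m)^{1-\theta}\le C_0e^{n\psi_m(\theta)},
  \label{eq:mgf}
\end{equation}
where $C_0\ge1$ and
\begin{equation}
  \psi_m(\theta)=\Lambda\big((1-\theta)\beta_m\big)-(1-\theta)\Lambda(\beta_m)-\theta s
  =g(b_m-\theta\beta_m)-(1-\theta)g(b_m).
\end{equation}
The function $\psi_m$ is convex and vanishes at zero.
The number $\theta_m=b_m/\beta_m$ has sign $m$, and for large $W$
\begin{equation}
  \psi_m(\theta_m)\le-\tfrac12W^{-2},\qquad \psi_m(-\theta_m)\le C_1W^{-2}.
\end{equation}

A complete block has length $n$ with probability $p(1-p)^{n-1}$. Let $\Delta$ be its displacement.
Choosing $c_0=1/(4C_0)$, we obtain
\begin{equation}
  \E\,e^{\theta_m\Delta}\le C_0p\sum_{n\ge1}e^{-n/(2W^2)}\le2C_0pW^2=\tfrac12 .
\end{equation}
Now fix $\theta=\min\{1,c_0/(2C_1)\}\min_m|\theta_m|$.
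Then $\theta\ge c/W$, and $\theta/|\theta_m|$ is bounded away from zero.
Jensen's inequality gives $\E\,e^{m\theta\Delta}\le1-c$.
Convexity gives $\psi_m(\pm\theta)\le p/2$, so that
\begin{equation}
  \sum_{n\ge1}(1-p)^{n-1}\max_m\E\,e^{\theta|\Delta_n|}\le C/p,\qquad \E\,e^{\theta|\Delta|}\le C .
  \label{eq:twosided}
\end{equation}

Let $y_0=0,y_1,\dots$ be the readings at the starts of the blocks.
The mode of block $i$ is the sign of $y_i$, so
$e^{\theta|y_i+\Delta|}\le e^{\theta|y_i|}e^{m\theta\Delta}+e^{\theta|\Delta|}$.
It follows that $\E\,e^{\theta|y_{i+1}|}\le(1-c)\,\E\,e^{\theta|y_i|}+C$, and hence $\sup_i\E\,e^{\theta|y_i|}\le C$.

Step $j$ is the $n$th step of some block $i<j$.
This requires that the block does not end in its first $n-1$ steps, an event independent of $y_i$.
Summing over $i$ and $n$ with Eq.~\eqref{eq:twosided} gives $\E\,e^{\theta|x_j|}\le CjW^2$.
For large enough $C_R$, Markov's and Jensen's inequalities now yield Eq.~\eqref{eq:tails}.

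\section{Ancillas of the physical dimension}
\label{app:ancilla}

Here we use blocks of fixed length $L=W^2$ and the Gibbs state at $\beta$ itself, so that $b_m=0$.
Averaging over translates of a block state is a standard device~\cite{dalzell,alhambra}.
Let $K^{(j)}$ be the operator $K_{\min(j-1,\ell)}$ that appends site $j$, and define operators on $L$ sites by
\begin{equation}
  B_y=\langle y|\,\Pi K^{(L)}\cdots\Pi K^{(1)}\Pi\,|\varphi_0\rangle .
\end{equation}
Equations~\eqref{eq:K} and~\eqref{eq:packet} give $\|B_y\|^2\le Ce^{-Ls-y}$.

Equation~\eqref{eq:mgf} now holds with $\psi(\theta)=g(-\theta\beta)\le C\theta^2$, so $\E\,e^{|\Delta_n|/W}\le C$ for $n\le L$.
For $C_R\ge10$, each projection thus changes the ideal purification by $O(W^{-5})$.
By Eq.~\eqref{eq:step}, the vector $\sum_yB_y\otimes|y\rangle$ is within $CW^{-3}$ of $\Psi_L$.

There are $O(W\log^2W)$ readings with $|y|\le R$.
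One of them has ideal probability $\pi_y\ge c/(W\log^2W)$.
For this $y$, the state $\rho^{(y)}=B_yB_y^\dagger/\|B_y\|_2^2$ is within $O(W^{-3}\pi_y^{-1/2})=o(1/L)$ in trace norm of
\begin{equation}
  \tilde\rho=\pi_y^{-1}\sum_\lambda\lambda\,\varphi_{u_\lambda}(y)^2P_\lambda .
\end{equation}
Since $\varphi_u(y)^2e^{u-y}\le C$, Jensen's inequality bounds the mean of $u_\lambda-y$ in $\tilde\rho$ by $\log(C/\pi_y)$.
By (A2) and operator monotonicity of the logarithm, $\beta H_L+\log Z_L\le-\log\sigma_L+C$. Therefore
\begin{equation}
  \beta\tr(H_L\rho^{(y)})+\log Z_L\le Ls+y+C\log W,\qquad
  \log\|\rho^{(y)}\|\le-Ls-y+C\log W .
  \label{eq:block}
\end{equation}

The operator $B_y$ is a purification with one ancilla of dimension $d$ per site.
Across the cut after site $j$, its earlier and later factors share only the counter and at most $\ell$ sites.
Its Schmidt rank there is at most $Cd^{2\ell}R/\kappa$.
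Write the normalized purification as a sequence of $L$ isometries, and take their direct sum with a label for the position modulo $L$.
With this label uniformly distributed, we obtain a uniform purification with ancilla dimension $d$ and
\begin{equation}
  D\le CLd^{2\ell}R/\kappa\le CW^{3+20\xi\log d}(\log W)^2 .
\end{equation}
It describes the periodic repetition of $\rho^{(y)}$, averaged over translations.
Its energy per site is at most $[\tr(H_L\rho^{(y)})+J]/L$.
Any $N$ consecutive sites contain at least $N/L-2$ complete blocks, so $\|\Phi^N(\id)\|\le C_W\|\rho^{(y)}\|^{N/L}$.
Adding the two bounds in Eq.~\eqref{eq:block} gives $f_\infty\le f+CW^{-2}\log W$, which completes the proof of Theorem~\ref{th:upper}.

\section{Technical details on the Ising ladder}
\label{app:fermions}

\subsection{Proof of Eq.~\eqref{eq:spread}}

On the infinite chain, $\mathsf h$ has a smooth $2\times2$ symbol with eigenvalues $\pm E(q)$, where $E(q)=2|h_z-e^{iq}|$ is not constant.
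Let $\mathcal K_r$ be the block of $\mathcal K$ between sites at separation $r$, and put $\mu_j=\sum_r|r|^j\|\mathcal K_r\|_2^2$.
A diagonal unitary makes $\mathsf h$ real symmetric, so $\|\mathcal K_r\|_2=\|\mathcal K_{-r}\|_2$.

For $t\ge1$, Duhamel's formula bounds the first two derivatives of the symbol of $\mathcal K$ by $Ct$ and $Ct^2$.
Parseval's identity then gives $\mu_2\le Ct^2$ and $\mu_4\le Ct^4$.
In the other direction, a diagonal element of the first derivative in the eigenbasis is the derivative of an eigenvalue. Hence
\begin{equation}
  \mu_2\ge\int\frac{\dd q}{2\pi}\Big|\partial_q\big[e^{-i\beta tE}\sech(\beta E/2)\big]\Big|^2
  \ge\beta^2t^2\int\frac{\dd q}{2\pi}\,E'^2\sech^2(\beta E/2)\ge ct^2 .
\end{equation}
Hölder's inequality gives $\mu_1\ge\mu_2^{3/2}\mu_4^{-1/2}\ge ct$.

The block of $\mathcal K$ between the two halves of a window of $n$ sites has squared Hilbert--Schmidt norm at least
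\begin{equation}
  \sum_{r=1}^{n/2}r\|\mathcal K_r\|_2^2\ge\frac12\Big(\mu_1-\frac{2\mu_2}{n}\Big)\ge2c_*n,
\end{equation}
provided that $C_*$ is large and $c_*$ is small.
Its singular values are at most one, so their sum is also at least $2c_*n$.
Far from the ends of a finite chain, the entries of $\mathcal K$ approach their infinite-chain values uniformly in $N$, as follows by approximating $\mathcal K$ by polynomials in $\mathsf h$.
There the sum is at least $c_*n$, and the real singular value decomposition provides $u_a$ and $v_a$.

\subsection{Proof of Eq.~\eqref{eq:rank}}

Consider one window.
Across its cut, $\gamma(v_a)=P\otimes\gamma'(v_a)$, where $P$ is the product of all $Z_i$ on that leg to the left of the cut.
Thus $V_a=\Gamma_a\otimes\Gamma_a'$, with $\Gamma_a(Y)=\gamma(u_a)YP$ and $\Gamma_a'(Y)=Y\gamma'(v_a)$.
Each of these two families consists of Hermitian involutions that anticommute within a leg and commute between legs.

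For a subset $\mathcal S$ of the $kn$ indices, let $\Gamma_{\mathcal S}$ be the ordered product.
If $\mathcal S$ contains $n_l$ indices of leg $l$, then $\Gamma_{\mathcal S}^\dagger=\prod_l(-1)^{n_l(n_l-1)/2}\,\Gamma_{\mathcal S}$.
We use the identity $(-1)^{r(r-1)/2}=\sum_\pm\frac{1\mp i}{2}(\pm i)^r$.
For any unit vector $\phi$ it gives
\begin{equation}
  \sum_{\mathcal S}\tau^{|\mathcal S|}|\langle\phi,\Gamma_{\mathcal S}\phi\rangle|^2
  =\Big\langle\phi\otimes\phi,\ \prod_{l=1}^k\Big[\sum_\pm\frac{1\mp i}{2}\prod_{a\in l}(1\pm i\tau\,\Gamma_a\otimes\Gamma_a)\Big]\phi\otimes\phi\Big\rangle
  \le2^{k/2}(1+\tau^2)^{kn/2},
\end{equation}
because $\|1\pm i\tau\,\Gamma_a\otimes\Gamma_a\|=(1+\tau^2)^{1/2}$.
The same holds for the primed family.

Let $\mathcal A_j=\sum_{\mathcal S}\tau^{|\mathcal S|}\Gamma_{\mathcal S}\otimes\Gamma'_{\mathcal S}$ be the factor of $\mathcal A$ that belongs to window $j$.
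By the Cauchy--Schwarz inequality, its expectation in any product vector is at most $2^{k/2}(1+\tau^2)^{kn/2}$.
For a unit vector of Schmidt rank at most $\chi$, the Schmidt coefficients sum to at most $\sqrt\chi$.
The triangle inequality for $\|\mathcal A_j^{1/2}\,\cdot\,\|_2$ then bounds the expectation by $\chi$ times this value.

Finally, number the windows from left to right.
The superoperators $\mathcal A_1,\dots,\mathcal A_{j-1}$ act entirely to the left of the cut in window $j$.
Hence $(\mathcal A_1\cdots\mathcal A_{j-1})^{1/2}Y$ still has Schmidt rank at most $\chi$ across that cut.
Induction on $j$ proves Eq.~\eqref{eq:rank}.

\subsection{Proof of Eq.~\eqref{eq:wick}}

The expectation factorizes over the legs, so we consider one leg, with $Mn$ pairs $(u_a,v_a)$.
For $\mathcal S=\{a_1<\dots<a_r\}$,
\begin{equation}
  \Big\langle\Psi,\prod_{a\in\mathcal S}V_a\Psi\Big\rangle
  =\tr\big[\omega^{1-z}\gamma(u_{a_1})\cdots\gamma(u_{a_r})\,\omega^z\,\gamma(v_{a_r})\cdots\gamma(v_{a_1})\big].
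\end{equation}
The operators $\omega^{-z}\gamma(u_a)\omega^z$ are linear in the Majorana operators, so Wick's theorem applies.
Let $\mathsf U$ and $\mathsf V$ be the matrices with columns $u_a$ and $v_a$, and put $\mathsf T=\tanh(\beta\mathsf h/2)$.
By Eq.~\eqref{eq:twopoint} and orthogonality, the trace is the Pfaffian of the principal submatrix $\mathcal M_{\mathcal S}$ of
\begin{equation}
  \mathcal M=\begin{pmatrix}\mathsf U^T\mathsf T\mathsf U&\mathsf U^T\mathcal K\mathsf V\\-\mathsf V^T\mathcal K^T\mathsf U&\mathsf V^T\mathsf T\mathsf V\end{pmatrix},
\end{equation}
taken in the order $u_{a_1},v_{a_1},u_{a_2},v_{a_2},\dots$.
This order is an even permutation of the order in the trace.

Let $\mathcal J=\big(\begin{smallmatrix}0&\id\\-\id&0\end{smallmatrix}\big)$ in the same block form.
In the interleaved order, $\sum_{\mathcal S}(-\tau)^{|\mathcal S|}\pf\mathcal M_{\mathcal S}=\pf(\mathcal J-\tau\mathcal M)$, whose squared modulus is $|\det(\id+\tau\mathcal J\mathcal M)|$.
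For any matrix $Q$, applying $\log x\le x-1$ to the eigenvalues of $(\id+Q)^\dagger(\id+Q)$ gives
\begin{equation}
  |\det(\id+Q)|\le\exp\big(\real\tr Q+\tfrac12\|Q\|_2^2\big).
\end{equation}
Here $\tr(\mathcal J\mathcal M)=-2\sum_au_a^T\mathcal Kv_a\le-2c_*Mn$.
Also $\|\mathcal M\|_2^2\le4Mn$, since each of its four blocks is a contraction.
Thus $|\pf(\mathcal J-\tau\mathcal M)|\le\exp[-Mn(c_*\tau-\tau^2)]$, and the $k$th power of this bound is Eq.~\eqref{eq:wick}.

\end{document}
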